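\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\supp}{supp}

\title{No Reverse Bubbling for the Ricci Flow in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

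\begin{document}
\maketitle

\begin{abstract}
We show that in every dimension $n\ge3$ Perelman's entropy is automatically monotone across the singular times of a piecewise smooth Ricci flow on closed manifolds. The topology may change at these times, and no bound on curvature, volume or distances is assumed. Such a flow agrees with Hamilton's solution as long as the latter exists, even if the data are not prescribed on sets of codimension four. On orientable three-manifolds it agrees with the singular Ricci flow of Kleiner and Lott also after singularities have formed.
\end{abstract}

\section{Introduction}
We study the Ricci flow on closed manifolds of dimension $n\ge3$. By Hamilton \cite{Ham}, a smooth metric has a unique smooth evolution up to a maximal time. The simplest weak solutions which go beyond this time are smooth except at finitely many times, at which the manifold may change. We ask which conditions have to be imposed at these times.

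For the harmonic map heat flow from a surface some condition is necessary. A weak solution can leave the smooth one by creating a bubble at a single point \cite{Top,BDH}, and uniqueness is restored by restricting upward jumps of the energy \cite{Fre,Rup}. Borer \cite{Bor} found that the normalised Ricci flow on closed surfaces needs no such restriction. Topping and Yin \cite{TY1,TY2} have since proved existence and uniqueness on surfaces for all nonatomic measures as data. These results rest on the conformal structure, which reduces the flow to a scalar equation.

In higher dimensions the uniqueness theorems for general Ricci flows known to us are of two kinds. Some require the data to be attained smoothly everywhere, as in Chen--Zhu \cite{CZ} and Huang--Peng \cite{HP}. Others control the curvature of the emerging flow by hypothesis. Examples are the results of Deruelle--Schulze--Simon \cite{DSS} and Flower--Lee--Schulze \cite{FLS} for data attained in a metric sense, and the theorem of Bamler and Kleiner \cite{BK} on three-dimensional flows through singularities, which assumes canonical neighbourhoods.

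We will only require that the flows before and after a singular time match on the regular part, and even there we allow a small exceptional set. We prove that Perelman's entropy and the minimum of the scalar curvature then cannot drop, that no volume is created, and that components do not merge (Theorem~\ref{main}). This holds for arbitrary singularities in all dimensions. The closest earlier result we know concerns self-similar flows: Bamler and Chen \cite[Theorem 2.3]{BC} showed that expanding solitons inherit the sign of the scalar curvature from infinity.

Two uniqueness theorems follow. In every dimension the weak solution is the classical one while that exists (Corollary~\ref{weakstrong}). In dimension three it is unique for all times, without a canonical neighbourhood assumption (Theorem~\ref{three}). In high dimensions uniqueness past a singularity is not expected \cite{AK}.

The paper is organised as follows. We first collect what we need about classical solutions, and then define admissible weak solutions and state our results. The main step of the proof is to show that conjugate heat kernels of the emerging flow do not concentrate at the singular set. By Perelman's Harnack inequality their square roots satisfy an elliptic inequality on the regular part of the singular time slice, so this is a removable singularity problem. We solve it with two integral estimates, which are proved in Section~\ref{integrals}. The first uses a modification of the conjugate heat equation which preserves the Harnack inequality, and it lowers the required codimension below four. The second shows that the singular set of a time slice, which may have codimension two, has codimension four with respect to a natural weight.

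\section{Classical Solutions of the Ricci Flow}\label{classical}
Let $g(t)$ solve $\partial_tg=-2\Ric$ on a closed $n$-manifold. We write
\[\Box=\partial_t-\Delta,\qquad \Box^*=-\partial_t-\Delta+R,\qquad L=-4\Delta+R,\]
and omit the Riemannian measure from integrals. Since $\Box R=2|\Ric|^2$, the minimum of $R$ is non-decreasing, and every flow defined for small $t>0$ satisfies
\begin{equation}\label{scal}
R\ge-\frac n{2t}.
\end{equation}

Perelman's entropy $\mu(g,\tau)$ is the infimum of
\[\W(g,w,\tau)=\int\Big(\tau(4|\nabla w|^2+Rw^2)-w^2\log w^2-\big(n+\tfrac n2\log(4\pi\tau)\big)w^2\Big)\]
over all $w$ with $\int w^2=1$. We use the following facts from \cite{Per1}; see also \cite{KL1}. On a connected manifold there is a smooth positive minimiser. We have $\mu(g,\tau)\to0$ as $\tau\downarrow0$, and $\mu(g,\tau)/\tau$ tends to the lowest eigenvalue $\lambda(g)$ of $L$ as $\tau\to\infty$. Given a constant $\bar\tau$ and a function $u>0$, we always write
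\[\tau=\bar\tau-t,\qquad u=w^2=(4\pi\tau)^{-n/2}\e^{-f},\]
\[P=\tau(2\Delta f-|\nabla f|^2+R)+f-n=\tau\frac{Lw}w+f-n.\]
The equation $\Box^*u=0$ is equivalent to
\begin{equation}\label{feq}
\partial_tf=-\Delta f+|\nabla f|^2-R+\frac n{2\tau},
\end{equation}
and it implies
\begin{equation}\label{Peq}
\partial_tP=-\Delta P+2\langle\nabla f,\nabla P\rangle+2\tau\Big|\Ric+\nabla^2f-\frac g{2\tau}\Big|^2.
\end{equation}
Thus upper bounds for $P$ are preserved backwards in time, and $\mu(g(t),\bar\tau-t)$ is non-decreasing. In particular a flow on a bounded interval $[t_0,t_1)$ is non-collapsed: for some $\kappa>0$, every ball of radius $r\le1$ on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^n$. If $\Lambda\ge0$ is a constant with $R+\Lambda\ge1$, then by Zhang \cite{Zha} and Ye \cite{Ye} we also have, uniformly on $[t_0,t_1)$,
\begin{equation}\label{Sob}
\|v\|_{L^{2n/(n-2)}}^2\le C\int\big(4|\nabla v|^2+(R+\Lambda)v^2\big).
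\end{equation}

\begin{theorem}[Pseudolocality; {\cite[10.3]{Per1}, \cite{Lu}}]\label{pseudo}
Suppose that at time $s$ the ball $B_s(x,r)$ has volume at least $\kappa r^n$ and curvature $|\Rm|\le r^{-2}$. Then $|\Rm|\le(cr)^{-2}$ on $B_s(x,cr)$ at all times in $[s,s+(cr)^2]$ at which the flow exists, where $c=c(n,\kappa)>0$.
\end{theorem}

On a connected manifold let $K(x,t;y,s)$ be the heat kernel, and let $\nu_s=\nu_{x,t;s}$ be the probability measure with density $u=K(x,t;\cdot,s)$. Here we take $\tau=t-s$. Perelman's Harnack inequality \cite[9.3]{Per1} says that $P\le0$. The pointed entropies
\[\W_{x,t}(\tau)=\int P\,d\nu_s,\qquad \NN_{x,t}(\tau)=\int f\,d\nu_s-\frac n2=\frac1\tau\int_0^\tau\W_{x,t}\]
are non-increasing in $\tau$, and by \cite[Section 5]{Bam1}
\begin{equation}\label{Nash}
\mu(g(s),\tau)\le\W_{x,t}(\tau)\le\NN_{x,t}(\tau)\le0,\qquad \tau\int(|\nabla f|^2+R)\,d\nu_s\le\frac n2.
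\end{equation}
Let $\Phi(a)=(4\pi)^{-1/2}\int_{-\infty}^a\e^{-\xi^2/4}d\xi$, and let $d_{W_1}$ be the $1$-Wasserstein distance.

\begin{theorem}[Bamler; {\cite[Lemma 2.7, Corollary 3.8, Theorems 4.1, 7.1, Section 10]{Bam1}}]\label{Bam}\leavevmode
\begin{enumerate}
\item[(a)] $d_{W_1}^{g(s)}(\nu_{x,t;s},\nu_{y,t;s})$ is non-decreasing in $s$ and at most $d_t(x,y)$. Every $1$-Lipschitz function has variance at most $C(n)\tau$ under $\nu_{x,t;s}$.
\item[(b)] If neither $E$ nor its complement is a null set, then $x\mapsto\Phi^{-1}(\nu_{x,t;s}(E))$ is $\tau^{-1/2}$-Lipschitz.
\item[(c)] If $\NN_{x,t}(\tau)\ge-Y$ and $\tau R\ge-Y$, then $K(x,t;\cdot,s)\le C(n,Y)\tau^{-n/2}$.
\item[(d)] For each $A$ there is $\delta(n,A)>0$ such that $\NN_{x,t}(r^2)\ge-\delta$ implies $|\Rm|(\cdot,t)\le(Ar)^{-2}$ on $B_t(x,Ar)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bamler; {\cite{Bam2}, \cite[Theorems 2.4, 2.5, 2.10, 2.18]{Bam3}}]\label{soliton}
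Consider Ricci flows on closed $n$-manifolds over $(-T_i,0]$, with $T_i\to\infty$ and $\NN_{x_i,0}(\tau)\to\W_\infty\in\R$ for every $\tau>0$. A subsequence converges to a metric soliton. On its regular part $\RR$, a Ricci flow spacetime with connected time slices $\RR_t$, $t=-\tau<0$, the flows and the kernels $K(x_i,0;\cdot,\cdot)$ converge smoothly. The limit kernel $(4\pi\tau)^{-n/2}\e^{-f}$ has mass one on each $\RR_t$, and
\begin{equation}\label{sol}
\Ric+\nabla^2f=\frac g{2\tau},\qquad \tau(|\nabla f|^2+R)=f-\W_\infty,\qquad R\ge0.
\end{equation}
The flow of $\partial_t-\nabla f$ identifies $\RR_t$ with $\RR_{-1}$, scaled by $\tau$. The completion $X$ of $\RR_{-1}$ is locally compact, and $\Sigma=X\setminus\RR_{-1}$ has Minkowski dimension at most $n-4$. Within a bounded set, the $\eta$-neighbourhood of $\Sigma$ has volume $O(\eta^k)$ for every $k<4$.
\end{theorem}

By the Gaussian upper bound \cite[Theorem 7.2]{Bam1}, the sublevel sets of $f$ are bounded in $X$; see also \cite{CMZ}.

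\section{Weak Solutions of the Ricci Flow}
The \emph{regular part} of a Ricci flow on $N\times(t_0,t_1)$ at time $t_1$ is the open set $\Omega\subset N$ of points near which the curvature stays bounded as $t\uparrow t_1$. On $\Omega$ the flow converges smoothly to a metric $g(t_1)$, which in general is incomplete. Put
\[k_3=\frac{11}4,\qquad k_n=4-\frac4n\quad\text{for }n\ge4.\]
We call a compact set $S\subset\Omega$ \emph{thin} if its upper Minkowski dimension is less than $n-k_n$. Finite sets are thin in every dimension $n\ge3$, and so are compact submanifolds of codimension at least four.

\begin{definition}\label{adm}
Let $(M_0,g_0)$ be a closed Riemannian $n$-manifold, $n\ge3$. An \emph{admissible weak solution} on $[0,T)$ with initial data $g(0)=g_0$ consists of times $0=t_0<t_1<\dots<t_J=T$ and smooth Ricci flows $g(t)$, $t\in(t_{j-1},t_j)$, on closed $n$-manifolds $M_j$, possibly disconnected or empty, which match as follows. Let $\Omega_0=M_0$, and for $0<j<J$ let $\Omega_j\subset M_j$ be the regular part at time $t_j$. For $0\le j<J$ there are a thin set $S_j\subset\Omega_j$ and a smooth open embedding $\iota_j:\Omega_j\setminus S_j\to M_{j+1}$, whose image meets every component, such that
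\[\iota_j^*g(t)\to g(t_j)\quad\text{in }C^\infty_{\mathrm{loc}}(\Omega_j\setminus S_j)\text{ as }t\downarrow t_j.\]
\end{definition}

\begin{remark}
Nothing is assumed about the topology of $M_{j+1}$, or about the behaviour of $g(t)$ outside the image of $\iota_j$ as $t\downarrow t_j$. The condition on components only excludes adding an unrelated flow, such as a hyperbolic manifold expanding from a point. Examples with a change of topology are the flows through neckpinches in \cite{ACK} and the K\"ahler--Ricci flows contracting exceptional divisors in \cite{SW}.
\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Every admissible weak solution has the following properties.
\begin{enumerate}
\item[(a)] For all $s<t$ in $[0,T)\setminus\{t_1,\dots,t_{J-1}\}$ with non-empty time slices, and all $\tau>0$,
\[\mu(g(t),\tau)\ge\mu(g(s),\tau+t-s),\qquad\lambda(g(t))\ge\lambda(g(s)),\qquad\min R_{g(t)}\ge\min R_{g(s)}.\]
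\item[(b)] The image of $\iota_j$ has full measure, each component of $M_{j+1}$ contains exactly one component of this image, and $\vol(M_{j+1},g(t))\to\vol(\Omega_j,g(t_j))$ as $t\downarrow t_j$.
\item[(c)] The map $\iota_j$ extends to a smooth open embedding of $\Omega_j$, and $\iota_j^*g(t)\to g(t_j)$ in $C^\infty_{\mathrm{loc}}(\Omega_j)$.
\end{enumerate}
\end{theorem}

In particular, admissible weak solutions are non-collapsed, with $\kappa$ depending only on $g_0$ and an upper bound for the time.

\begin{corollary}\label{weakstrong}
Up to the diffeomorphisms $\iota_j$, an admissible weak solution coincides with Hamilton's solution with the same initial data as long as both exist.
\end{corollary}

By part (c), the sets $M_j\times(t_{j-1},t_j)$ and $\Omega_j\times\{t_j\}$ fit together to a smooth Ricci flow spacetime.

\begin{theorem}\label{three}
Let $n=3$ and let all $M_j$ be orientable. Then on every interval $[0,T']\subset[0,T)$ this spacetime is isometric to the singular Ricci flow of Kleiner and Lott \cite{KL2} with initial data $(M_0,g_0)$. In particular, admissible weak solutions are unique.
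\end{theorem}

\begin{remark}
Exceptional sets of codimension two cannot be allowed. On a flat two-torus add to the area measure a nonatomic probability measure supported on a Cantor set $S$ of Minkowski dimension zero. The flow of \cite{TY1} from this measure is a limit of flows whose conformal factors are at least $1$ and locally bounded off $S$. So it attains the flat metric smoothly off $S$, but it has larger area. Its product with a flat torus is an example in dimension $n$. We do not know what happens for codimensions in $(2,k_n]$. We also make no claim about existence, or about solutions with infinitely many singular times.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}
Fix $j$ and shift time so that $t_j=0$. Let $M$ be a component of $M_{j+1}$, and choose $T_1\le1$ such that the flow is smooth on $M\times(0,T_1]$. Let $\Omega$ be a component of $\Omega_j$ whose image meets $M$, and put $S=S_j\cap\Omega$ and $D=\Omega\setminus S$. Removing a closed set of zero $(n-1)$-dimensional measure neither disconnects a Riemannian manifold nor changes its length metric. So $D$ is connected, and we regard it as an open subset of $M$. The flow is smooth on $D\times[0,T_1]$.

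If $j\ge1$, we restrict the incoming flow on $N=M_j$ to an interval $[-T_0,0)$ and put $\mu_0(\tau)=\sup_{s<0}\mu(g(s),\tau-s)$. If $j=0$, we put $N=M_0$ and $\mu_0=\mu(g_0,\cdot)$. In both cases $\mu_0$ is bounded below on bounded intervals. Fix $\Lambda\ge0$ with $R+\Lambda\ge1$ for $t\le0$. Passing to the limit $t\uparrow0$, we see that $(D,g(0))$ has finite volume and that every $v\in C_c^\infty(D)$ satisfies \eqref{Sob} and
\begin{equation}\label{LSI}
\W(g(0),v,\tau)\ge m\,(\mu_0(\tau)-\log m),\qquad m=\int v^2.
\end{equation}

For $x\in D$ let $\rho(x)$ be the supremum of all $r\le1$ such that $B_0(x,r)$ is relatively compact in $D$ and $|\Rm|(\cdot,0)\le r^{-2}$ on it. Put $D_r=\{\rho\ge r\}$. By Lemma~\ref{cutoff}, the set $D_r$ is compact and there are cut-off functions $\chi_r$, supported in $D_r$ and equal to $1$ near $D_{2r}$, such that
\begin{equation}\label{local}
r^2|\Rm|+r|\nabla\chi_r|+r^2|\nabla^2\chi_r|\le C\qquad\text{on }D_r\times[0,cr^2].
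\end{equation}
The next lemma contains all we need to know about the singularity. It is proved in Section~\ref{integrals}.

\begin{lemma}\label{weight}
There are $k\in(k_n,4)$ and a smooth function $\varphi:D\to(0,1]$ such that, at time $0$,
\begin{equation}\label{phi}
(L+\Lambda)\varphi=1,\qquad\int_{D\setminus D_r}\varphi\le Cr^k\quad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proposition}\label{key}
Let $u=w^2>0$ solve $\Box^*u=0$ on $M\times(0,t')$, with $\int_Mu=1$. Suppose that $P\le\bar P$ for some constants $\bar\tau\ge t'$ and $\bar P$. Then $u$ extends to a smooth positive function on $D\times[0,t')$, and
\[w(\cdot,0)\le C\varphi,\qquad \mu_0(\bar\tau)-\bar P\le\log\int_Du(\cdot,0)\le0.\]
\end{proposition}

\begin{proof}
Since $u$ has mass one, the extension exists by interior parabolic estimates and the strong maximum principle. Choose $\eps\in(0,1)$ with
\begin{equation}\label{eps}
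2(1+\eps)+\frac n4(1-\eps)^2<k.
\end{equation}
This is possible because the infimum of the left-hand side over $(0,1)$ is $k_n$. Put $q=1+1/\eps>2$.

Fix $s\in(0,t'/2]$. For $t\le s$ we replace \eqref{feq} by
\begin{equation}\label{modified}
\partial_t\tilde f=-\Delta\tilde f+|\nabla\tilde f|^2-R+\frac n{2\tau}+\frac{1-\eps}{2\tau}(\tilde P-\bar P),\qquad\tilde f(s)=f(s),
\end{equation}
where $\tilde u$, $\tilde w$ and $\tilde P$ are formed with $\tilde f$. The right-hand side equals
\[-\eps\Delta\tilde f+\frac{1+\eps}2\big(|\nabla\tilde f|^2-R\big)+\frac n{2\tau}+\frac{1-\eps}{2\tau}(\tilde f-n-\bar P).\]
As $\eps q=1+\eps$, equation \eqref{modified} says that $U=\tilde w^q$ solves
\begin{equation}\label{Ueq}
-\partial_tU=\eps\Delta U-\frac{(1+\eps)^2}{4\eps}RU+\Big(\alpha(t)-\frac{1-\eps}{2\tau}\log U\Big)U.
\end{equation}
Here $\alpha$ is smooth on $[0,t'/2]$ and independent of $s$. Comparison with ordinary differential equations bounds $|\log U|$ on compact subintervals of $(0,s]$. Hence \eqref{modified} has a smooth solution on $M\times(0,s]$.

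The linearisation of $P$ with respect to $f$ is $2\tau\Delta-2\tau\langle\nabla f,\nabla\cdot\rangle+1$. Applying it to the extra term in \eqref{modified} and using \eqref{Peq}, we get
\[\partial_t\tilde P=-\eps\Delta\tilde P+(1+\eps)\langle\nabla\tilde f,\nabla\tilde P\rangle+\frac{1-\eps}{2\tau}(\tilde P-\bar P)+2\tau\Big|\Ric+\nabla^2\tilde f-\frac g{2\tau}\Big|^2.\]
So $\tilde P\le\bar P$ on $M\times(0,s]$ by the maximum principle. It follows that
\[\frac d{dt}\int_M\tilde u=-\frac{1-\eps}{2\tau}\int_M(\tilde P-\bar P)\tilde u\ge0,\qquad\text{and hence}\qquad\int_M\tilde u\le1.\]

By Lemma~\ref{Lq} below, $\tilde w$ extends smoothly to $D\times\{0\}$, and there
\begin{equation}\label{flux}
\lim_{r\downarrow0}\ r^{-2}\int_{D_r\setminus D_{2r}}\tilde w\varphi=0.
\end{equation}
At time $0$ the inequality $\tilde P\le\bar P$ gives $(L+\Lambda)\tilde w\le C_0(1+\tilde w^{1+1/n})$, with $C_0$ independent of $s$. Lemma~\ref{elliptic} now yields $\tilde w(\cdot,0)\le C\varphi$. The constant is independent of $s$, because \eqref{flux} is only used qualitatively.

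We next let $s\downarrow0$. Given $x\in D$, choose $\psi\in C_c^\infty(D)$ with $0\le\psi\le\frac12w(\cdot,0)^q$ and equality at $x$. For small $s$ we have $\psi\le U(\cdot,s)$. Where $U\le\psi$, the terms of order zero in \eqref{Ueq} are bounded independently of $s$. So the maximum principle gives $U\ge\psi-C_\psi(s-t)$. Thus $\frac12w(x,0)^q\le(C\varphi(x))^q+C_\psi s$, which proves the first claim.

Finally, for $\chi\in C_c^\infty(D)$ an integration by parts at time $0$ gives
\begin{equation}\label{IMS}
\W(g(0),\chi w,\bar\tau)=\int\chi^2Pu+\int\big(4\bar\tau|\nabla\chi|^2-\chi^2\log\chi^2\big)u.
\end{equation}
For $\chi=\chi_r$ the last integral is $O(r^{k-2})$, by the first claim and \eqref{phi}. Let $m=\int_Du(\cdot,0)\in(0,1]$. As $r\downarrow0$, \eqref{LSI} and \eqref{IMS} give $m(\mu_0(\bar\tau)-\log m)\le m\bar P$.
\end{proof}

Proposition~\ref{key} applies to the heat kernel, with $\bar P=0$. We write $\nu_0=\nu_{x,t;0}$ for the measure on $D$ with density $K(x,t;\cdot,0)$. For $\chi\in C_c^\infty(D)$ we have $\frac d{ds}\int\chi\,d\nu_s=-\int\Delta\chi\,d\nu_s$, and so
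\begin{equation}\label{drift}
\Big|\int\chi\,d\nu_{x,t;0}-\chi(x)\Big|\le C_\chi t\qquad\text{for all }x\in M.
\end{equation}

\begin{proposition}\label{mass}
For all $(x,t)\in M\times(0,T_1]$ we have $\nu_0(D)=1$. Moreover there is $C=C(x,t)$ such that $\nu_s(M\setminus D_r)\le Cr^k$ whenever $s\le\min\{cr^2,t/2\}$.
\end{proposition}

\begin{proof}
Let $H(x,t)=1-\nu_{x,t;0}(D)$. By Proposition~\ref{key} there is $\theta<1$ with $0\le H\le\theta$ on $M\times(0,T_1]$. The reproduction formula for $K$ extends to time $0$ by dominated convergence, so $H(x,t)=\int H(\cdot,s)\,d\nu_s$. By \eqref{drift}, $H(\cdot,s)\to0$ locally uniformly on $D$ as $s\downarrow0$. Hence
\[H(x,t)\le\theta\lim_{s\downarrow0}\int(1-\chi_r)\,d\nu_s=\theta\Big(1-\int\chi_r\,d\nu_0\Big).\]
Letting $r\downarrow0$ gives $H\le\theta H$, so $H=0$.

From $P\le0$ and \eqref{feq} we obtain $\partial_s(\sqrt\tau f)\ge-\frac12\sqrt\tau R$. At time $0$ we have $f\ge-2\log\varphi-C$, where $-2\log\varphi\ge0$. With \eqref{local} it follows that $u(\cdot,s)\le C\varphi^2$ on $D_r$ for $s\le\min\{cr^2,t/2\}$. For these $s$ we therefore have $|\frac d{ds}\int\chi_r\,d\nu_s|\le Cr^{k-2}$. Since $\nu_0(D)=1$, we also have $1-\int\chi_r\,d\nu_0\le Cr^k$, and the claim follows.
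\end{proof}

This gives a maximum principle which does not see $M\setminus D$.

\begin{lemma}\label{MP}
Let $v\ge0$ be continuous on $(M\times(0,t'])\cup(D\times\{0\})$, with $v=0$ on $D\times\{0\}$ and $v\le C/t$. Suppose that on $\{v>0\}$ the function $v$ is smooth and satisfies $\Box v\le bv$. Assume that $b\le Cr^{-2}$ on $D_r\times(0,cr^2]$ for all $r$, and that $b\le\delta/t$ with $0\le\delta<\frac k2-1$. Then $v\equiv0$.
\end{lemma}

\begin{proof}
Let $y(t)=\max\chi_r^4v(\cdot,t)$ for $t\le cr^2$. At a positive maximum $\nabla v=-4v\nabla\chi_r/\chi_r$, and so
\[\partial_t(\chi_r^4v)\le Cr^{-2}\chi_r^2v\le Cr^{-2}(y/t)^{1/2}.\]
Since $y(0)=0$, this gives $v\le Ctr^{-4}$ on $D_{2r}\times[0,cr^2]$. Now fix $(x,t)$, let $s$ be small and define $r$ by $s=cr^2$. We split $M$ into $M\setminus D_{2r}$ and the sets $D_{2^ir}\setminus D_{2^{i+1}r}$, $i\ge1$. Proposition~\ref{mass} gives
\[\int v\,d\nu_s\le\frac Csr^k+Cs\sum_{i\ge1}(2^ir)^{k-4}\le Cs^{k/2-1}.\]
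As $t^{-\delta}v$ is a subsolution of the heat equation, $v(x,t)\le(t/s)^\delta\int v\,d\nu_s$. The right-hand side tends to zero as $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
Let $w$ be a minimiser for $\mu(g(t'),\tau')$ on $M$, and solve $\Box^*u=0$ backwards from $u(t')=w^2$. Take $\bar\tau=t'+\tau'$. The Euler--Lagrange equation says that $P\equiv\mu(g(t'),\tau')$ at time $t'$. By \eqref{Peq}, Proposition~\ref{key} applies with this value of $\bar P$ and gives
\begin{equation}\label{mu}
\mu(g(t'),\tau')\ge\mu_0(t'+\tau').
\end{equation}
Next let $R_0=\inf_DR(\cdot,0)$. By \eqref{scal}, Lemma~\ref{MP} applies to $(R_0-R)_+$ with $b=0$. So $R\ge R_0$ on $M\times(0,T_1]$. The entropy of a disjoint union is the minimum over its components. Together with the monotonicity on the smooth intervals, this proves (a) for $\mu$ and $R$. The statement for $\lambda$ follows on dividing by $\tau$ and letting $\tau\to\infty$.

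From $R\ge R_0$ we get $\int_MK(\cdot,t;y,0)\le\e^{-R_0t}$ for $y\in D$. By Proposition~\ref{mass} and Fubini's theorem,
\[\vol(M,g(t))=\int_M\int_DK(\cdot,t;\cdot,0)\le\e^{-R_0t}\vol(D,g(0)).\]
On the other hand $\liminf_{t\downarrow0}\vol(D,g(t))\ge\vol(D,g(0))$. So the volumes converge, and the non-increasing function $\e^{R_0t}\vol(M\setminus D,g(t))$ tends to zero as $t\downarrow0$. Hence $M\setminus D$ is a null set. In particular it contains no further component of the image of $\iota_j$.
\end{proof}

By \eqref{mu}, \eqref{Nash} and Theorem~\ref{Bam}(c), the potential of every heat kernel on $M\times(0,T_1]$ satisfies $f\ge-C$, with a uniform constant. Since $f$ and $R$ are bounded below and $\nu_0(D)=1$, Fatou's lemma turns \eqref{Nash} and $\Box R\ge0$ into
\begin{equation}\label{Fatou}
\int f\,d\nu_0-\frac n2\le\NN_{x,t}(\tfrac t2)\le0,\qquad t\int(|\nabla f|^2+R)\,d\nu_0\le\frac n2,\qquad\int R\,d\nu_0\le R(x,t).
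\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (c)]
We first locate the part of $M$ which replaces $S$. Choose $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ near $S$. Let $Z\Subset D$ be an open set with smooth boundary which contains the closure of $\{0<\psi<1\}$. For $x\in M\setminus Z$ put
\[w^2=K(x,t;\cdot,0),\qquad m(x,t)=\int\psi^2\,d\nu_0.\]
Below, $o(1)$ refers to $t\downarrow0$ and is uniform in $x$.

By \eqref{Fatou} and Proposition~\ref{key}, $w$ is bounded and $\chi_r\psi w\to\psi w$ in $H^1$ as $r\downarrow0$. A neighbourhood of $\supp\psi$ embeds isometrically into $(N,\hat g)$ for a suitable smooth metric $\hat g$, and $\mu(\hat g,t)=o(1)$. Moreover $\nu_0(\{0<\psi<1\})\le Ct$ by \eqref{drift}. With \eqref{IMS} and $P\le0$ we obtain
\begin{equation}\label{gap}
-m\log m-o(1)\le\W(g(0),\psi w,t)\le o(1).
\end{equation}
So $m$ is close to $0$ or to $1$ for small $t$. By the reproduction formula $m$ is continuous. Hence on each of the finitely many components of $M\setminus Z$ it tends uniformly to $0$ or uniformly to $1$. Let $V$ be the union of the components of the second kind. It is compact, and $\partial V\subset D$. By \eqref{drift} we have $V\cap D=\{\psi=1\}\setminus(Z\cup S)$.

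Let $x\in V$. The second inequality in \eqref{Fatou} gives $t\int(4|\nabla(\psi w)|^2+R\psi^2w^2)\le\frac n2+o(1)$. The lower bound in \eqref{gap} then implies $\int\psi^2f\,d\nu_0\ge\frac n2-o(1)$. Since $f\ge-C$ and $m=1-o(1)$, the first inequality in \eqref{Fatou} yields $\NN_{x,t}(t/2)=o(1)$. By Theorem~\ref{Bam}(d),
\begin{equation}\label{small}
t\,|\Rm|=o(1)\quad\text{on }V.
\end{equation}

We have $\Box|\Rm|\le C_n|\Rm|^2$ where $\Rm\ne0$. Let $Q(t)$ solve $Q'=C_nQ^2$, with $Q(0)$ larger than the curvature on $(V\cap D)\times\{0\}$ and near $\partial V\times[0,T_1]$. Put $v=(|\Rm|-Q)_+$ on $V$ and $v=0$ elsewhere. By \eqref{local} and \eqref{small}, Lemma~\ref{MP} applies on a short time interval with $b=C_n(|\Rm|+Q)$. So the curvature is bounded on $V\times(0,T_1]$.

Suppose that $\nabla^i\Rm$ is bounded there for all $i<l$. Then $\Box|\nabla^l\Rm|\le C(|\nabla^l\Rm|+1)$. The maximum principle for $(t-s)|\nabla^l\Rm|^2+C'|\nabla^{l-1}\Rm|^2$ on $V\times[s,T_1]$, with $s\downarrow0$, gives $|\nabla^l\Rm|\le Ct^{-1/2}$. Thus Lemma~\ref{MP} applies to $(|\nabla^l\Rm|+1-C''\e^{Ct})_+$ for large $C''$, and $\nabla^l\Rm$ is bounded too. By induction the flow extends smoothly to time $0$ on the open set $V\cup D$.

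Near $S$, the map $\iota_j$ is now an isometric embedding between smooth metrics, defined off $S$ and with values in the compact set $V$. Since $S$ does not affect the length metric, $\iota_j$ extends continuously over $S$. The equation $\nabla d\iota_j=0$ bounds its second derivatives in local coordinates. So the extension is a $C^1$ local isometry, and therefore smooth. It is injective, for otherwise an open set of points would have two preimages, while $\iota_j(S)$ is a null set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weakstrong}]
Suppose that the two solutions agree up to a time $t_j$ at which Hamilton's solution is smooth. Then $\Omega_j$ is closed. By (c), $\iota_j:\Omega_j\to M_{j+1}$ is a diffeomorphism and the flow is smooth up to time $t_j$. By the uniqueness of smooth solutions \cite{Ham}, they agree up to $t_{j+1}$.
\end{proof}

\section{Proof of Theorem \ref{three}}
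A \emph{$\kappa$-solution} is a complete, non-flat, ancient three-dimensional Ricci flow with bounded non-negative curvature which is non-collapsed on all scales. Call a sequence of points with $|\Rm|\to\infty$ \emph{canonical} if, along a subsequence, the pointed time slices rescaled by $|\Rm|$ converge smoothly to a time slice of a $\kappa$-solution.

Bamler and Kleiner \cite{BK} proved that a Ricci flow spacetime over $[0,T']$ is determined by its initial time slice if it is $0$-complete and satisfies the $\eps_{\mathrm{can}}$-canonical neighbourhood assumption below some positive scale, where $\eps_{\mathrm{can}}$ is a universal constant. Singular Ricci flows have both properties. For our spacetime they follow from two statements:
\begin{enumerate}
\item[(i)] every worldline, and every curve of finite length in a time slice, has its endpoints in the spacetime if the curvature is bounded along it;
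\item[(ii)] every sequence with times in $[0,T']$ and $|\Rm|\to\infty$ is canonical.
\end{enumerate}

By Theorem~\ref{main}(a) the flow is non-collapsed on $[0,T']$. On $(t_j,t_{j+1})$ the Hamilton--Ivey estimate holds in its scale-invariant form, which needs no initial condition. So Perelman's theorem \cite[12.1]{Per1} shows, after rescaling, that sequences in this interval with $(t-t_j)|\Rm|\to\infty$ are canonical. This has the following standard consequences at the final time of each interval; see \cite[Section 3]{Per2} and \cite[Section 67]{KL1}. Sequences in $(\Omega_j,g(t_j))$ with $|\Rm|\to\infty$ are canonical, $R$ is proper on $\Omega_j$, and a point of $M_j$ lies in $\Omega_j$ as soon as its curvature stays bounded.

It remains to study times just after $t_j$. We use the notation of Section~\ref{proof}, where we may now take $S=\emptyset$ and $D=\Omega$.

\begin{proof}[Proof of (i)]
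Only worldlines running backwards to a point $x\in M\setminus\Omega$ remain. By \eqref{drift}, the probability measures $\nu_{x,t;0}$ leave every compact subset of $\Omega$ as $t\downarrow0$. Since $R$ is proper and bounded below, the last inequality in \eqref{Fatou} shows that $R(x,t)\to\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $(x_i,s_i)\in M\times(0,T_1]$ be such that $Q_i=|\Rm|(x_i,s_i)\to\infty$ and $s_iQ_i\le C$. Write $\nu^i_s=\nu_{x_i,s_i;s}$. By \eqref{Fatou} we have $\int(f+s_iR)\,d\nu^i_0\le n$, and both terms are bounded below. So there are points $y_i\in\Omega$ with
\begin{equation}\label{yi}
R(y_i,0)\le C/s_i,\qquad K(x_i,s_i;y_i,0)\ge cs_i^{-3/2}.
\end{equation}
Rescale parabolically by $\max\{Q_i,R(y_i,0)\}$ and keep the notation. Along a subsequence $s_i\to s_\infty\in[0,\infty)$, and $(\Omega,g(0),y_i)$ converges smoothly to a limit $(X,\bar g)$. This limit is a time slice of a $\kappa$-solution, or flat $\R^3$ if $R(y_i,0)\to0$.

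Let $\bar g(s)$, $s\in[0,T^*)$, be its maximal evolution with bounded curvature. It is again flat or part of a $\kappa$-solution. Repeated use of Theorem~\ref{pseudo} and of the uniqueness theorem of \cite{CZ} shows that the rescaled flows converge smoothly to $\bar g(s)$ on compact subsets of $X\times[0,T^*)$. If $T^*<\infty$, then
\begin{equation}\label{extinct}
\inf R_{\bar g(s)}\to\infty\quad\text{as }s\uparrow T^*.
\end{equation}
Indeed, a compact $\kappa$-solution has positive curvature and shrinks to a round point \cite{Ham}. A non-compact one is a shrinking cylinder, a quotient of it, or the eternal Bryant soliton \cite{Bre}.

By \eqref{yi} and the parabolic mean value inequality at scale $\sqrt{s_i}$, there are $c_1>0$ and times $s_i'\le\frac12\min\{s_i,T^*\}$ at which $\nu^i$ gives mass at least $2c_1$ to a ball of fixed radius around $y_i$. Let $s'<T^*$ be larger than all $s_i'$. Since $\bar g$ has bounded geometry on $[0,s']$, there is a cut-off function $\chi\in C_c^\infty(X)$ which equals $1$ on this ball and has $|\Delta\chi|$ as small as we like on $[0,s']$. Transplanting it to $M$, we obtain for large $i$
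\[\int\chi\,d\nu^i_s\ge c_1\qquad\text{for }s_i'\le s\le\min\{s',s_i\}.\]
If $s_\infty\ge T^*$, then
\[C\ge R(x_i,s_i)\ge\int R\,d\nu^i_{s'}\ge c_1\inf R_{\bar g(s')}-o(1),\]
which contradicts \eqref{extinct} for $s'$ close to $T^*$. So $s_\infty<T^*$, and we may take $s'>s_\infty$. Then $\chi(x_i)\ge c_1$, and a subsequence of $(x_i,s_i)$ converges in $X\times[0,T^*)$. By our normalisation the limit is not flat. Hence it is a $\kappa$-solution, its scalar curvature is positive everywhere, and the sequence is canonical.
\end{proof}

\section{The Two Integral Estimates}\label{integrals}
It remains to prove \eqref{flux} and Lemma~\ref{weight}. For the first we use the notation of the proof of Proposition~\ref{key}.

\begin{lemma}\label{Lq}
The function $U=\tilde w^q$ extends to a smooth positive function on $D\times[0,s]$, and \eqref{flux} holds.
\end{lemma}

\begin{proof}
Constants may depend on $s$. We have $-U\log U\le CU^{2/q}=C\tilde u$ and $\int\tilde u\le1$. So \eqref{Ueq} and \eqref{scal} give
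\[-\frac d{dt}\int_MU\le-\frac{(1-\eps)^2}{4\eps}\int_MRU+C\int_MU+C\le\Big(\frac at+C\Big)\int_MU+C,\qquad a=\frac{n(1-\eps)^2}{8\eps}.\]
Hence $\int_MU\le Ct^{-a}$. Fix an integer $l>\max\{2,2a\}$ and put $I(t)=1+\int\chi_r^lU$. For $t\le cr^2\le s$, \eqref{local} and H\"older's inequality give
\[-I'\le Cr^{-2}\int\chi_r^{l-2}U+C\le Cr^{-2}I^{1-2/l}t^{-2a/l}.\]
Integrating the resulting inequality for $I^{2/l}$ backwards from $cr^2$, we find $I\le Cr^{-2a}$ on $(0,cr^2]$.

Locally on $D\times(0,s]$, the function $U+1$ is a subsolution of a linear equation whose coefficients are bounded up to time $0$. By the mean value inequality $U$ is therefore locally bounded up to time $0$. It is then also a positive supersolution of such an equation, hence locally bounded away from zero. Parabolic regularity gives the extension. Finally, by H\"older's inequality, $\varphi\le1$ and \eqref{phi},
\[r^{-2}\int_{D_r\setminus D_{2r}}\tilde w\varphi\le Cr^{-2-\frac{2a}q+k(1-\frac1q)}.\]
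The exponent equals $\big(k-2(1+\eps)-\frac n4(1-\eps)^2\big)/(1+\eps)$, which is positive by \eqref{eps}.
\end{proof}

The second estimate concerns only the incoming flow on $N\times[-T_0,0)$, where $R+\Lambda\ge1$. Let $\varphi_t$ solve $(L+\Lambda)\varphi_t=1$ at time $t$, so that $0<\varphi_t\le1$. Let $\rho_t(x)$ be the supremum of all $r\le1$ with $|\Rm|(\cdot,t)\le r^{-2}$ on $B_t(x,r)$.

\begin{proposition}\label{codim}
For every $k<4$ there is a constant $C$ such that
\[\int_{\{\rho_t\le r\}}\varphi_t\le Cr^k\qquad\text{for all }t\in[-T_0/2,0)\text{ and }r>0.\]
\end{proposition}

Without the weight, the shrinking $S^2\times T^{n-2}$ shows that no exponent above two is possible; see \cite{Bam3,FL} for unweighted estimates. Our proof follows the quantitative stratification scheme of Cheeger and Naber \cite{CN}, as adapted to the Ricci flow in \cite{Bam3}. The additional observation is that $\varphi_t$ decays near the strata of codimension two and three.

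We may assume that $N$ is connected. Constants will be independent of $t$. By \eqref{Nash} all pointed entropies lie in a fixed interval $[-Y,0]$. For $r\le r_*=\sqrt{T_0/2}$ put
\[d_r(x,y)=d_{W_1}^{g(t-r^2)}(\nu_{x,t;t-r^2},\nu_{y,t;t-r^2}),\qquad d^*(x,y)=\inf\big(\{r:d_r(x,y)\le r\}\cup\{r_*\}\big).\]
By Theorem~\ref{Bam}(a), $d^*$ is a metric which is bounded above by the Riemannian distance at time $t$. Its balls $B^*(x,r)$ are time slices of Bamler's $P^*$-parabolic balls. Let $r_0=\min\{1,r_*\}/10$. By \cite[Theorems 9.8, 9.11]{Bam1}, for $r\le5r_0$ we have $\vol B^*(x,r)\le Cr^n$, and a $\sigma r$-separated subset of $B^*(x,r)$ has at most $C(\sigma)$ points. An $r_0$-separated subset of $N$ has at most $C$ points, because the metrics $g(t-r_0^2/4)$ are uniformly equivalent.

We call $x$ \emph{$(\delta,r)$-pinched} if $r^2/\delta\le T_0/2$ and $\W_{x,t}(\delta r^2)-\W_{x,t}(r^2/\delta)\le\delta$.

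\begin{lemma}\label{onestep}
There is $C_1=C_1(n)$ such that for all $\sigma\in(0,\frac14)$ and $A>1$ some $\delta>0$ has the following property. Let $x$ be $(\delta,r)$-pinched with $\rho_t(x)\le r$, and let $y^1,\dots,y^m\in B^*(x,r)$ be $(\delta,r)$-pinched and $\sigma r$-separated. Then
\[m\le C_1\sigma^{4-n},\qquad\text{or}\qquad m\le C_1\sigma^{2-n}\ \text{ and }\ R(\cdot,t)\ge Ar^{-2}\text{ on }B^*(x,4r).\]
\end{lemma}

\begin{proof}
Consider counterexamples with $\delta_i\to0$, so that $r_i\to0$. We may assume that $m$ is constant. Rescale and shift so that $r_i=1$ and the base time is $0$; then $R\ge-o(1)$. Along a subsequence, Theorem~\ref{soliton} applies at the points $x_i$. Let $u$ be the limit kernel and $f$ its potential.

\emph{Step 1: Kernels based at nearby points.} Let $z_i\in B^*(x_i,4)$. By Theorem~\ref{Bam}(c), a subsequence of $K(z_i,0;\cdot,\cdot)$ converges on $\RR$ to a solution $u'$ of $\Box^*u'=0$, with $0\le u'\le C\tau^{-n/2}$ and mass at most one. We claim that
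\begin{equation}\label{overlap}
\int_{\RR_t}u'=1\quad\text{for all }t<0,\qquad\int_{\RR_{-17}}\min\{u,u'\}\ge c(n).
\end{equation}
For a set $E$ write $\nu_{z,-16;-17}(E)=\Phi(\beta(z))$. By Theorem~\ref{Bam}(b), $\beta$ is $1$-Lipschitz. Under $\nu_{x_i,0;-16}$ and $\nu_{z_i,0;-16}$ it has variance at most $C(n)$, and its two means differ by at most $4$. So $\nu_{z_i,0;-17}(E)$ is small if and only if $\nu_{x_i,0;-17}(E)$ is small, with a modulus depending only on $n$. This proves both claims at time $-17$.

It remains to see that the mass of $u'$ is constant. By \eqref{feq} and \eqref{sol},
\[\partial_tf=|\nabla f|^2,\qquad\Box(\tau f)=-\W_\infty-\frac n2,\qquad|\nabla(\tau f)|^2\le\tau(f-\W_\infty).\]
Hence a cut-off function $\chi$ of $\tau f/a$ has bounded support, and $\Box\chi=O(1/a)$ on compact time intervals as $a\to\infty$. On its support $u'$, $R$ and $|\nabla f|$ are bounded. Cutting off at distance $\eta$ from $\Sigma$ gives functions $\zeta_\eta$ with $\int(|\nabla\zeta_\eta|^2+|\partial_t\zeta_\eta|)\to0$ on bounded sets. With these, the usual energy estimate shows that $\nabla u'$ is square integrable on bounded sets over compact time intervals. Testing the equation with $\chi\zeta_\eta$ and letting $\eta\downarrow0$ then gives $\frac d{dt}\int\chi u'=\int u'\Box\chi$. Now let $a\to\infty$.

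\emph{Step 2: Parallel fields are complete.} Let $h$ be a function on $\RR_{-1}$ with $\nabla^2h=0$ and $|\nabla h|=1$. The flow of $\nabla h$ is isometric where it is defined. Fix a bounded time interval. Within a bounded set, let $E_\eta$ be the set of points whose trajectory comes $\eta$-close to $\Sigma$ in this interval. Such a trajectory starts in the $2\eta$-neighbourhood of $\Sigma$ or spends time at least $\eta$ there. Thus $\vol E_\eta\le C\eta^{-1}\eta^{7/2}$.

If a trajectory stays $2\eta$ away from $\Sigma$, then all trajectories starting $\eta$-close to it exist as well. So the closed set of points whose trajectory ceases to exist has Minkowski codimension at least $5/2$. Removing it does not change the length metric. Therefore the flow and its inverse are $1$-Lipschitz on dense sets. They extend to a one-parameter group of isometries of $X$, along which $h$ increases with unit speed.

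\emph{Step 3: Counting.} Let $u^l$ be the limit of the kernels based at $y_i^l$. By \eqref{overlap} and the strong maximum principle, $u^l>0$. By \eqref{Peq} and the pinching, its potential $f^l$ satisfies $\Ric+\nabla^2f^l=g/(2\tau)$. Consequently $\partial_tf^l=|\nabla f^l|^2$, and $\tau(|\nabla f^l|^2+R)-f^l$ is constant on each time slice.

Let $f'$ and $f''$ be two of the potentials $f,f^1,\dots,f^m$, with kernels $u'$ and $u''$, and put $h=\tau(f'-f'')$. Then $v=\nabla h$ is parallel, so $\Ric(v,\cdot)=0$. Moreover $\partial_th$ is constant on each time slice, so $|v|$ is independent of time. Suppose that $v\neq0$. By the soliton equation, $\langle v,\nabla f'\rangle-h/(2\tau)$ is constant on each time slice. Integrating along the flow lines of Step~2, we see that $h/|v|$ is a Gaussian variable of variance $2\tau$ under $u'$. Under the probability density $u''=\e^{h/\tau}u'$ its mean is shifted by $2|v|$. Hence
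\begin{equation}\label{Gauss}
\int_{\RR_t}\min\{u',u''\}=2\Phi(-|v|/\sqrt\tau),
\end{equation}
and this also holds if $v=0$.

Put $v_l=\tau\nabla(f-f^l)$. By \eqref{overlap} and \eqref{Gauss}, $|v_l|\le C(n)$. Suppose that $|v_l-v_{l'}|\le r$ for some $l\ne l'$. Then the kernels based at $y_i^l$ and $y_i^{l'}$ overlap at time $-r^2$ in mass at least $\Phi(-1)$, for large $i$. The variance bound in Theorem~\ref{Bam}(a) gives $d_r(y_i^l,y_i^{l'})\le C(n)r$, and thus $\sigma\le d^*(y_i^l,y_i^{l'})\le C(n)r$. So the vectors $v_l$ are $c(n)\sigma$-separated. If $d$ is the dimension of their span, then $m\le C_1\sigma^{-d}$. Since the first alternative fails, $d\ge n-3$.

\emph{Step 4: The cylindrical case.} Choose functions $h_1,\dots,h_{n-3}$ with orthonormal parallel gradients. Let $\Sigma'\subset\Sigma$ be the set of points near which $X$ is not isometric to a smooth Riemannian manifold. It is invariant under the isometries of Step~2. If it were non-empty, the Lipschitz map $(h_1,\dots,h_{n-3})$ would send it onto $\R^{n-3}$, which is impossible as $\dim\Sigma\le n-4$. So $X$ is a complete smooth manifold. The locally Lipschitz functions $f$ and $h_l$ extend smoothly over $\Sigma$, by elliptic regularity.

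Thus $X$ is the product of $\R^{n-3}$ and a complete three-dimensional gradient shrinking soliton. The latter is $\R^3$ or a finite quotient of $S^2\times\R$ or $S^3$ \cite{CCZ}. In the flat case $\W_\infty=0$, and Theorem~\ref{Bam}(d) contradicts $\rho_t(x)\le r$. In the other cases $d\le n-2$, and $R\ge1/\tau$ on $\RR$. For any $z_i\in B^*(x_i,4)$ and any $\tau>0$, \eqref{overlap} now gives, along a subsequence,
\[R(z_i,0)\ge\int R\,d\nu_{z_i,0;-\tau}\ge\frac1\tau-o(1).\]
So the second alternative holds for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{codim}]
Fix $\sigma<\frac14$ with $2C_1<\sigma^{k-4}$, and put
\[\omega(x,r)=r^2+\sup_{B^*(x,4r)}\varphi_t.\]
For $y\in B^*(x,r)$ we have $B^*(y,4\sigma r)\subset B^*(x,2r)$, and so $\omega(y,\sigma r)\le\omega(x,r)$.

Suppose that $R\ge Ar^{-2}$ on $B^*(x,4r)$. On this ball $v=(\varphi_t-r^2/A)_+$ is a weak subsolution of $L+\Lambda$. Since $d^*(x,\cdot)$ is $1$-Lipschitz, we can use it to build cut-off functions $\chi$. Moser iteration with \eqref{Sob}, and then the Caccioppoli inequality $\int(R+\Lambda)\chi^2v^2\le4\int|\nabla\chi|^2v^2$, give
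\[\sup_{B^*(x,2r)}v^2\le Cr^{-n}\int_{B^*(x,3r)}v^2\le\frac CA\sup_{B^*(x,4r)}\varphi_t^2.\]
For a suitable $A=A(\sigma)$ we get $\omega(y,\sigma r)\le2\sigma^2\omega(x,r)$ for all $y\in B^*(x,r)$. Take $\delta$ from Lemma~\ref{onestep}. In both alternatives of that lemma,
\begin{equation}\label{step}
\sum_{l=1}^m\omega(y^l,\sigma r)\le2C_1\sigma^{4-n}\omega(x,r).
\end{equation}

Let $r_i=\sigma^ir_0$ and fix $p\ge1$. Since $\W_{x,t}$ is monotone with values in $[-Y,0]$, each point fails to be $(\delta,r_i)$-pinched for at most $m_0$ indices $i$, where $m_0$ is independent of $x$ and $t$. Sort the points of $\{\rho_t\le r_p\}$ by their set of such bad indices below $p$. This gives at most $(p+1)^{m_0}$ classes.

For a class $E$ we build a tree. Generation $0$ is a maximal $r_0$-separated subset of $E$. The children of a point $x$ of generation $i$ form a maximal $r_{i+1}$-separated subset of $E\cap B^*(x,r_i)$. The balls of radius $r_i$ around generation $i$ cover $E$. In passing from generation $i$ to generation $i+1$, the sum of the values $\omega(x,r_i)$ is multiplied by at most $C(\sigma)$ if $i$ is bad, and by at most $2C_1\sigma^{4-n}$ otherwise, by \eqref{step}. Summing over the classes, we obtain
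\[\int_{\{\rho_t\le r_p\}}\varphi_t\le C(p+1)^{m_0}\,r_p^n\,(2C_1\sigma^{4-n})^p\le C(p+1)^{m_0}(2C_1\sigma^4)^p\le Cr_p^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
Since $S$ is thin, its $r$-neighbourhood has volume at most $Cr^k$ for some $k\in(k_n,4)$. We have $\rho=\min\{\rho_\Omega,d_0(\cdot,S)\}$, where $\rho_\Omega$ is defined like $\rho$, with $\Omega$ in place of $D$. If $j=0$, then $\rho_\Omega$ is bounded below and we take $\varphi=(L+\Lambda)^{-1}1$ on $N$.

If $j\ge1$, let $\varphi$ be a locally smooth limit of $\varphi_t$ on $\Omega$ along a sequence $t\uparrow0$. It solves $(L+\Lambda)\varphi=1$, so it is positive. By Theorem~\ref{pseudo}, if $\rho_t(x)\ge r$ for some $t$ close enough to $0$, then $\rho_\Omega(x)\ge cr$. So every point of $\{\rho_\Omega<cr\}$ lies in $\{\rho_t<r\}$ for all $t$ near $0$. Fatou's lemma and Proposition~\ref{codim} give $\int_{\{\rho_\Omega<cr\}}\varphi\le Cr^k$, and \eqref{phi} follows.
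\end{proof}

\appendix
\section{Appendix}
We use the notation of Section~\ref{proof}.

\subsection{Cut-off Functions}
\begin{lemma}\label{cutoff}
For $0<r\le1$ the set $D_r$ is compact. There are smooth functions $0\le\chi_r\le1$, supported in $D_r$ and equal to $1$ near $D_{2r}$, such that \eqref{local} holds with constants independent of $r$.
\end{lemma}

\begin{proof}
The incoming flow is non-collapsed. So at time $0$, balls of radius $r'<r$ around points of $D_r$ are relatively compact and have volume at least $cr'^n$. As $D$ has finite volume, $D_r$ is totally bounded. It is complete because $\rho$ is continuous, and hence it is compact. The same bounds show that the injectivity radius on $D_r$ is at least $cr$.

We apply Theorem~\ref{pseudo} on $M$ with initial time $s$ and let $s\downarrow0$. Together with Shi's local estimates this gives
\[|\Rm|\le Cr^{-2},\qquad|\nabla\Rm|\le Cr^{-2}t^{-1/2}\qquad\text{on }D_r\times(0,cr^2].\]
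On this set $g(t)$ is therefore uniformly equivalent to $g(0)$, and the two connections differ by at most $C/r$. So it suffices to bound $\chi_r$ at time $0$. For a small constant $c'$, take a maximal $c'r$-separated set $\{x_i\}$ in $D_{2r}$. Let $\eta_i$ be radial bump functions, equal to $1$ on $B_0(x_i,c'r)$ and supported in $B_0(x_i,2c'r)$. By Hessian and volume comparison, $\chi_r=1-\prod_i(1-\eta_i)$ has the required properties.
\end{proof}

\subsection{A Removable Singularity Lemma}
The following is a weighted form of the classical duality argument for removable singularities of elliptic inequalities. All quantities refer to time $0$.

\begin{lemma}\label{elliptic}
Let $w\ge0$ be smooth on $D$, with $\int w^2\le1$ and $(L+\Lambda)w\le F:=C_0(1+w^{1+1/n})$. If $w$ satisfies \eqref{flux}, then $w\le C\varphi$. The constant $C$ depends only on $n$, $C_0$, $\vol D$ and the constant in \eqref{Sob}.
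\end{lemma}

\begin{proof}
Let $G$ be the Dirichlet Green operator of $L+\Lambda$ on $D$. The maximum principle on an exhaustion of $D$ gives $G1\le\varphi$. Let $0\le\psi\in C_c^\infty(D)$ and $z=G\psi$, so that $0\le z\le C_\psi\varphi$. Off $\supp\psi$ we have $(L+\Lambda)z=0$. For small $r$, the Harnack inequality and interior estimates at scale $r$ therefore give $|\nabla z|\le Cz/r$ on $D_r\setminus D_{2r}$. Testing the inequality with $\chi_rz$, we find
\[\int\chi_r\psi w\le\int\chi_rzF+4\int w\big(z\Delta\chi_r+2\langle\nabla\chi_r,\nabla z\rangle\big)\le\int\psi\,GF+C_\psi r^{-2}\int_{D_r\setminus D_{2r}}w\varphi.\]
By \eqref{flux} it follows that $w\le GF$.

Since $R+\Lambda\ge1$, the Sobolev inequality \eqref{Sob} implies
\[\|\e^{-s(L+\Lambda)}\|_{L^p\to L^{p'}}\le Cs^{-\frac n2(\frac1p-\frac1{p'})}\e^{-s/2}\qquad\text{for }1\le p\le p'\le\infty;\]
see \cite[Section 2.4]{Dav}. So $G$ maps $L^p$ to $L^{p'}$ whenever $0\le\frac1p-\frac1{p'}<\frac2n$. As $D$ has finite volume, a bound for $w$ in $L^p$ with $p\ge2$ gives a bound for $F$ in $L^{np/(n+1)}$. This in turn bounds $w$ in $L^{p'}$, where $\frac1{p'}=\max\{\frac1p-\frac1n,0\}$. After finitely many steps $w$ and $F$ are bounded, and then $w\le\|F\|_{L^\infty}G1\le C\varphi$.
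\end{proof}

\end{document}
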